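# F-topological recursion and the F-Givental action: counterexamples and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Borot, Giacchetto and Umer states that F-topological recursion holds for topological F-cohomological field theories and is preserved by the F-Givental action. We write the recursion as one differential equation and study the action by substitution. This shows that the theorem is false as stated, already in the orbit of the trivial rank-one theory. The chain rule supplies a missing Jacobian factor. We prove the corrected theorem in all genera, without assuming semisimplicity or a unit.

## 1. Previous results and what is new

F-cohomological field theories (F-CohFTs) were introduced in [BR]. Changes of basis, R-matrices and translations act on them [ABLR]. Borot, Giacchetto and Umer [BGU] defined F-topological recursion (F-TR) and proposed an analogue of the correspondence of [DOSS]. Their main result, Theorems 5.9 and 5.10, makes three assertions.

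- **(I)** Topological F-CohFTs are computed by F-TR, with explicit tensors.
- **(II)** The three actions transform the amplitudes by linear maps, sums over trees, and shifts.
- **(III)** If an F-CohFT is computed by F-TR, so is its image under each action.

The argument of [BGU] is the only one I know. It uses a case analysis of stable trees, five recursions for the translated tensors, and inductions on the topological type. Borot, Ragni and Rossi [BRR] later restored missing automorphism factors in the tree sums, and they quote the result as valid.

**Assertion (III) is false, so the theorem cannot be proved as printed.** The failure is unrelated to automorphism factors. This paper proves the following instead.

1. Assertions (I) and (II), and (III) for changes of basis, hold at full strength.
2. For every R-matrix, (III) holds once a Jacobian factor is inserted in one term of the recursion.
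3. For translations, (III) holds when one operator is invertible. For the data we construct, this is automatic on the whole orbit of every topological F-CohFT.
4. Neither modification can be dropped. In our counterexamples *no* choice of tensors makes F-TR hold.

Items 1–3 are Theorem 1, and item 4 is Theorem 2. To my knowledge, the counterexamples and the corrected recursion are new.

The proof of Theorem 1 replaces the case analysis and the inductions by three substitutions in one equation. Its only deep input is the Witten–Kontsevich theorem, which [BGU] also uses and which is the rank-one case of (I). No result of [BGU] is assumed.

Viewing a topological recursion as a quadratic equation for a generating function is the approach of [KS, ABCO]. The fixed-point equation (4) appears in [BGU, Lemma 3.3]. We reprove it and make it the starting point. The tick symmetries of [BGU] are a separate result and are not discussed.

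## 2. Definitions and statements

### F-CohFTs and their potentials

Let $V$ be a finite-dimensional complex vector space. An *F-CohFT* is a family of $S_n$-equivariant linear maps
$$\Omega_{g,1+n}:V^{\otimes n}\to H^{\rm even}(\overline{\mathcal M}_{g,1+n})\otimes V,\qquad 2g+n\ge2,$$
whose pullback by each separating gluing map is the composition of the two corresponding maps $\Omega$. It is *topological* if $\Omega_{g,1+n}(v_1,\dots,v_n)=w^gv_1\cdots v_n$ for a commutative associative product on $V$ and some $w\in V$.

Put $X=V[[u]]$, with elements $x=\sum x_ku^k$, and let $X^\vee$ be the span of the coordinate functions. Put $Y=\bigoplus_{k\ge0}V$, with elements $p=(p_k)$. Let $Y_{\le d}$ be the sum of the summands with $k\le d$.

Give the coordinates weight 1 and $\hbar$ weight 2. By a *series* we mean a formal sum of homogeneous elements of $\mathbb C[\hbar,X^\vee]\otimes Y$, one of each weight $\ge2$. The Jacobian $\phi'$ of a series $\phi$ has coefficients in $X^\vee\otimes Y\subset\operatorname{Hom}(X,Y)$ and has weight $\ge1$.

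The *potential* of $\Omega$ is the series with components
$$\phi_k(x)=\sum_{g,n}\frac{\hbar^g}{n!}\int_{\overline{\mathcal M}_{g,1+n}}\psi_0^k\,\Omega_{g,1+n}\big(x(\psi_1),\dots,x(\psi_n)\big).$$
The *amplitudes* are the symmetric tensors defined by $\phi=\sum\frac{\hbar^g}{n!}F_{g,1+n}(x,\dots,x)$.

The three actions are as follows.

- For $L\in GL(V)$, set $\hat L\Omega=L\circ\Omega\circ(L^{-1})^{\otimes n}$.
- For $T\in u^2X$, the theory $\hat T\Omega$ is obtained by inserting $T(\psi)$ at $m$ extra points, pushing forward along the map $\pi_m$ that forgets them, and summing over $m$ with weight $1/m!$.
- For $R=\sum R_ju^j\in1+u\operatorname{End}(V)[[u]]$, write
$$\frac{1-R(u)^{-1}R(-v)}{u+v}=\sum_{a,b}E_{ab}u^av^b.$$
Then $\hat R\Omega$ is a sum of pushforwards over stable trees rooted at the marking 0, with weights $1/|\mathrm{Aut}|$. Vertices carry $\Omega$, the root leg carries $R(-\psi_0)$, and the other legs carry $R(\psi_i)^{-1}$. Edges carry $\sum E_{ab}(\psi')^a(\psi'')^b$, with $\psi'$ on the side of the root.

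We associate with $R$ the linear maps
$$E:Y\to X,\quad (Ep)_a=\sum_bE_{ab}p_b,\qquad\quad M:Y\to Y,\quad (Mp)_k=\sum_j(-1)^jR_jp_{k+j}.$$
The map $M$ restricts to an automorphism of each $Y_{\le d}$.

### The recursion

An *F-Airy structure* consists of a vector $D\in Y$, a linear map $K:X^\vee\otimes Y\to Y$, and bilinear maps
$$A:X\times X\to Y,\qquad B:X\times Y\to Y,\qquad C:Y\times Y\to Y.$$
Here $A$ and $C$ are symmetric, and $A$ and each $B(\cdot,p)$ involve finitely many coordinates of $X$. F-TR sets $F_{0,3}=A$, $F_{1,1}=D$ and, for $2g+n>2$,
$$\begin{aligned}F_{g,1+n}(v_{[n]})={}&\sum_{m=1}^nB\big(v_m,F_{g,n}(v_{[n]\setminus m})\big)+K\big(F_{g-1,n+2}(v_{[n]},\cdot)\big)\\&+\frac12\sum_{h+h'=g,\ I\sqcup I'=[n]}C\big(F_{h,1+|I|}(v_I),F_{h',1+|I'|}(v_{I'})\big),\end{aligned}\tag{1}$$
where unstable amplitudes are zero.

This is the recursion of [BGU]. Our $C$ is their disconnected tensor, and $K$ is half the contraction with their connected tensor. Two conventions differ, and neither affects whether F-TR holds.

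- They identify $Y$ with a space of inputs by an "up-morphism". Such a linear isomorphism can be absorbed into the tensors, so we omit it.
- They let $B(\cdot,p)$ involve infinitely many coordinates. When $p$ is a value of an amplitude, (1) forces it to involve only finitely many. One can set $B$ to zero on a complement of the span of these values.

Put $Q(x,p)=\frac12A(x,x)+B(x,p)+\frac12C(p,p)$. Set all $v_i=x$ in (1), multiply by $\hbar^g/n!$ and sum. This shows that F-TR is equivalent to
$$\phi=Q(x,\phi)+\hbar D+\hbar K(\phi').\tag{2}$$

A *datum* is an F-Airy structure together with a linear map $\Gamma:Y\to X$. We say that it *computes* $\phi$, or an F-CohFT with potential $\phi$, if
$$\boxed{\ \phi=Q(x,\phi)+\hbar D+\hbar K(J),\qquad J=\phi'(1+\Gamma\phi')^{-1}.\ }\tag{3}$$
The inverse is a geometric series, so $J=\phi'-J\Gamma\phi'$. The weight $d$ part of the right side of (3) involves only parts of $\phi$ of weight less than $d$. Thus (3) is again a recursion on $2g+n$, with a unique solution. F-TR is the case $\Gamma=0$.

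Call a datum *regular* if $B(u^2X,Y_{\le d})\subset Y_{\le d-1}$ for all $d\ge0$. Then $B(T,\cdot)$ is locally nilpotent for each $T\in u^2X$, so $1-B(T,\cdot)$ is invertible.

For the explicit formula, let $J_{ab}\in\operatorname{End}(V)$ be the blocks of $J$, so that $(Jx)_a=\sum_bJ_{ab}x_b$. Set
$$x_+=\sum_k\frac{x_k\zeta^{2k}}{(2k-1)!!},\qquad p_-=\sum_k\frac{(2k+1)!!\,p_k}{\zeta^{2k+2}},\qquad J^\sharp=\sum_{a,b}\frac{(2a+1)!!\,(2b+1)!!}{\zeta^{2a+2b+4}}J_{ab}w.$$
Let $[\,\cdot\,]_-$ retain the negative powers of $\zeta$.

### Results

**Theorem 1 (corrected main theorem).** *Let $\Omega$ be an F-CohFT with potential $\phi$.*

**(a)** *The potentials of $\hat L\Omega$, $\hat T\Omega$ and $\hat R\Omega$ are $L\phi(L^{-1}x)$, $\phi(x+T)$ and $M\chi(R^{-1}x)$. Here $\chi$ is the unique series with*
$$\chi(x)=\phi\big(x+E\chi(x)\big).\tag{4}$$

**(b)** *If a datum computes $\Omega$, then explicit data compute $\hat L\Omega$ and $\hat R\Omega$. The same holds for $\hat T\Omega$ whenever $1-B(T,\cdot)$ is invertible. The actions $\hat L$ and $\hat T$ preserve the condition $\Gamma=0$, and all three preserve regularity. In particular, $\Omega$ is computed by a regular datum if and only if some member of its orbit is.*

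**(c)** *Every topological F-CohFT $\Omega^0$ is computed by F-TR, with a regular datum. The potential of $\hat L\hat R\hat T\Omega^0$ is $LM\chi(R^{-1}L^{-1}x)$, where $\chi$ is determined by*
$$\chi_-=\left[\frac{\big((x+E\chi)_++\chi_-\big)^2+\hbar\big(\frac{w}{4\zeta^2}+J^\sharp\big)}{2(\zeta^2-T_+)}\right]_-,\qquad J=\chi'(1+E\chi')^{-1}.\tag{5}$$

Products in (5) are taken in $V$. Division by $\zeta^2-T_+$ means applying the operator $\sum_{m\ge0}\zeta^{-2m-2}T_+^m$, so no unit is needed.

For $T=0$ and $E=0$, equation (5) is the recursion of [BGU, Theorem 5.9]. In general, the recursion of [BGU, §5.3, Step 3] is (5) with $J$ replaced by $\chi'$.

**Theorem 2 (the modifications are necessary).**

**(a)** *There are a rank-two F-CohFT $\Omega$ computed by F-TR and an R-matrix such that no F-Airy structure computes $\hat R\Omega$, even in genus $\le1$.*

**(b)** *Let $\Omega^0$ be the trivial theory, with $V=\mathbb C$ and $w=1$. If $R'(0)\ne0$, no F-Airy structure computes $\hat R\Omega^0$.*

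**(c)** *There are an F-CohFT $\Omega$ computed by F-TR and a translation $T$ such that no datum computes $\hat T\Omega$.*

## 3. Proof of Theorem 1

### Part (a)

The formula for $\hat L$ is immediate.

For $\hat T$, use the projection formula. The difference $\psi_i-\pi_m^*\psi_i$ is a sum of divisors on which $i$ lies on a rational tail with $s\ge1$ forgotten points and no other markings. The moduli space of this tail has dimension $s-1$, so the $s$ insertions of $T$ kill the divisor. The new amplitudes are therefore
$$\sum_m\frac1{m!}F_{g,1+n+m}(x^{\otimes n},T^{\otimes m}).$$
A nonzero term requires $2m\le3g-2+n+m$. So the sum is finite, and it vanishes when $g=0$ and $n\le1$. Taylor's formula now gives the potential $\phi(x+T)$.

For $\hat R$, the factors on the legs produce $M$ and $R^{-1}$. Let $\chi$ be the generating series of the integrated tree sum without these factors. The integral for a tree factors over its vertices, so it is the composition of the vertex amplitudes with $E$ along the edges.

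A rooted tree consists of a root vertex, $s$ input legs attached to it, and an unordered collection of $m$ rooted subtrees. Counting with automorphisms gives
$$\chi=\sum_{g,s,m}\frac{\hbar^g}{s!\,m!}F_{g,1+s+m}\big(x^{\otimes s},(E\chi)^{\otimes m}\big)=\phi(x+E\chi).$$
This determines $\chi$ weight by weight. ∎

### Part (b)

Suppose $(Q,D,K,\Gamma)$ computes $\phi$. The weight 2 part of (3) shows that $A$ depends only on $x_0$. In particular $A(u^2X,\cdot)=0$. We make three substitutions in (3).

**Linear maps.** Let $\lambda$ be multiplication by an invertible element of $\operatorname{End}(V)[[u]]$, and let $\mu\in GL(Y)$. The series $\mu\phi(\lambda^{-1}x)$ has Jacobian $\mu\phi'\lambda^{-1}$. It is therefore computed by
$$\Big(\mu Q(\lambda^{-1}x,\mu^{-1}p),\quad\mu D,\quad J\mapsto\mu K(\mu^{-1}J\lambda),\quad\lambda\Gamma\mu^{-1}\Big).\tag{6}$$

**Sum over trees.** Put $y=x+E\chi(x)$, so that $\chi(x)=\phi(y)$. The chain rule gives $\chi'=\phi'(y)(1+E\chi')$. Hence
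$$\phi'(y)\big(1+\Gamma\phi'(y)\big)^{-1}=\chi'\big(1+(\Gamma+E)\chi'\big)^{-1}.$$
Evaluating (3) at $y$ shows that $\chi$ is computed by
$$\big(Q(x+Ep,p),\quad D,\quad K,\quad\Gamma+E\big).\tag{7}$$

**Translation.** Substitute $x+\varepsilon T$ in (3), with $\varepsilon$ formal. By the proof of (a), $\phi(x+\varepsilon T)$ has weight $\ge2$ in $(\hbar,x)$ and is polynomial in $\varepsilon$ in each weight. We may therefore set $\varepsilon=1$.

We have $Q(x+T,p)=Q(x,p)+B(T,p)$. Moving the last term to the left shows that $\phi(x+T)$ is computed by
$$(SQ,\ SD,\ SK,\ \Gamma),\qquad S=\big(1-B(T,\cdot)\big)^{-1}.\tag{8}$$

By (a), the action $\hat L$ is (6) with $\lambda=\mu=L$, and $\hat T$ is (8). The action $\hat R$ is (7) followed by (6) with $\lambda=R$ and $\mu=M$.

These maps $\lambda^{\pm1}$ preserve $u^2X$, and these maps $\mu^{\pm1}$ preserve each $Y_{\le d}$. For a regular datum, $S$ also preserves each $Y_{\le d}$. Step (7) adds $A(x,Ep)$ to $B(x,p)$, and this vanishes for $x\in u^2X$. So regularity is preserved.

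Finally, each operation on potentials is undone by one of the same kind, using $(\lambda^{-1},\mu^{-1})$, $-E$ or $-T$. This gives the last assertion. ∎

### Part (c)

Let
$$W=\sum\frac{\hbar^g}{n!}\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g\,y_{k_1}\cdots y_{k_n}$$
be the generating series of $\psi$-class intersection numbers. Subscripts on $W$ denote derivatives, and $W_{-1}=0$. The Witten–Kontsevich theorem in its Virasoro form [Wi, Ko, DVV] states that, for $k\ge0$,
$$\begin{aligned}(2k+1)!!\,W_k={}&\frac{\delta_{k,0}}2y_0^2+\frac{\delta_{k,1}}8\hbar+\sum_{j\ge0}\frac{(2k+2j-1)!!}{(2j-1)!!}\,y_jW_{k+j-1}\\&+\frac12\sum_{a+b=k-2}(2a+1)!!\,(2b+1)!!\,\big(W_aW_b+\hbar W_{ab}\big).\end{aligned}\tag{9}$$

Substitute $y_j\mapsto x_j$ and $\hbar\mapsto\hbar w$, multiplying in $V$. This is an algebra homomorphism on power series without constant term. It sends $W_k$ to the component $\phi_k$ of the potential of $\Omega^0$, and it sends $\hbar W_{ab}$ to $\hbar(\phi')_{ab}w$. So (9) becomes the coefficient of $\zeta^{-2k-2}$ in (5) for $T=0$ and $E=0$. This is an equation of the form (2).

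For this datum, $B(T,p)_-=[\theta p_-]_-$, where $\theta=\zeta^{-2}T_+\in\zeta^2V[[\zeta^2]]$. Hence the datum is regular. Since $[\theta[f]_-]_-=[\theta f]_-$, the operator $S$ sends $[f]_-$ to $[(1-\theta)^{-1}f]_-$. Thus (8) replaces the denominator $2\zeta^2$ by $2(\zeta^2-T_+)$.

Applying (7) gives (5), and part (a) supplies the outer linear maps. ∎

### Where the printed proof fails

The proof of [BGU, Theorem 3.2] applies F-TR at the root vertex of a tree and then resums. In the connected term, the extra leg is attached to the root vertex. The resulting sum is $\phi'(x+E\chi)$. The printed proof identifies it with $\chi'$, which also counts trees with that leg attached elsewhere. The two differ by the factor $1+E\chi'$.

The correction does not affect genus 0. It also vanishes in the following case.

**Corollary.** *If $w$ lies in an ideal $I\subset V$ on which $R(u)$ is the identity, then $\hat L\hat R\hat T\Omega^0$ is computed by the original F-TR.*

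*Proof.* In (5), $J$ is the Jacobian of the potential of $\hat T\Omega^0$, evaluated at $x+E\chi$. Its blocks are multiplication operators, so they preserve $I$. Each $E_{ab}$ kills $I$. Hence $\chi'=J(1-EJ)^{-1}$ agrees with $J$ on $I[[u]]$, and $(\chi')^\sharp=J^\sharp$. So $\chi$ satisfies (2), and (6) finishes the proof. ∎

This covers the extended 2-spin example of [BGU, §5.4], with $I=\mathbb Ce_2$.

## 4. Proof of Theorem 2

Parts (a) and (c) use one construction. Let $V=\mathbb Ce\oplus U$. Choose $S_n$-invariant classes in $H^{\rm even}(\overline{\mathcal M}_{g,1+n})\otimes U$ that pull back to zero on every boundary divisor. Let these be $\Omega_{g,1+n}(e,\dots,e)$, and let $\Omega$ vanish when an input lies in $U$. Both sides of the gluing axiom are zero, so $\Omega$ is an F-CohFT. In particular we may use the top-degree class $[\mathrm{pt}]$ of integral 1.

### Part (a)

Take $U=\mathbb Cf$ and
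$$\Omega_{0,3}(e,e)=f,\qquad\Omega_{1,2}(e)=[\mathrm{pt}]f,\qquad\Omega_{2,1}=[\mathrm{pt}]f,$$
with all other classes zero. Let $t$ be the $e$-coordinate of $x_0$. The only nonzero component of the potential is $\phi_0=\varphi f$, where
$$\varphi=\tfrac12t^2+\hbar t+\hbar^2.$$
It satisfies $\varphi=\frac12t^2+\hbar\,\partial_t\varphi$, so $\Omega$ is computed by F-TR.

Let $R=1+u\nu$, where $\nu f=e$ and $\nu e=0$. Then $E_{00}=\nu$, and all other $E_{ab}$ vanish. By Theorem 1(a), the only nonzero component of the potential of $\hat R\Omega$ is $\rho f$, where $\rho=\varphi(t+\rho)$. Solving gives
$$\rho=\tfrac12t^2+\big(\tfrac12t^3+\hbar t\big)+\big(\tfrac58t^4+\tfrac32\hbar t^2+\hbar^2\big)+\cdots.$$

Suppose some F-Airy structure computed $\hat R\Omega$. Take this component of (2) and set all coordinates other than $t$ to zero. We obtain scalars $a,b,c,d,\kappa$ with
$$\rho=at^2+bt\rho+c\rho^2+\hbar d+\hbar\kappa\,\partial_t\rho.$$
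The coefficient of $t^3$ gives $b=1$. The coefficient of $\hbar t$ gives $\kappa=1$. The coefficient of $\hbar t^2$ then gives
$$\tfrac32=b+\tfrac32\kappa=\tfrac52,$$
a contradiction. ∎

Stable trees of genus $\le1$ have no nontrivial automorphisms. So this contradiction holds with or without the factors $1/|\mathrm{Aut}|$.

### Part (b)

Here $\phi_a=W_a$ and $E_{00}=r$, where $r=R'(0)\ne0$. Suppose F-TR computes $\hat R\Omega^0$. By (6), it also computes $\chi$.

Use the invertible change of variables $x=y-E\phi(y)$. Then $\chi_a=W_a(y)$, and $\chi'=\phi'(1-E\phi')^{-1}$ has entries
$$G_{ab}=W_{ab}+\sum_{i,j}W_{ai}E_{ij}W_{jb}+\cdots.$$
Compare component 2 of equation (2) for $\chi$ with the case $k=2$ of (9). Eliminating their left sides gives
$$\hbar W_{00}=q+d\hbar+\hbar\sum_{a,b}\kappa_{ab}G_{ab}.\tag{10}$$
Here $d$ and $\kappa_{ab}$ are scalars, and $q$ is a linear combination of the products $y_iy_j$, $y_iW_a$ and $W_aW_b$. The sums are finite in each weight.

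Introduce a second grading by $\deg y_k=1-k$ and $\deg\hbar=3$. By dimension, $W_a$ is homogeneous of degree $a+2$, and $W_{ab}$ of degree $a+b+1$. The parts of (10) of degrees 4 and 5 therefore have the forms
$$\alpha\hbar W_{00}+\sum_mb_my_mW_{m+1}+cW_0^2=0,\tag{11}$$
$$\alpha'\hbar W_{00}^2+\beta\hbar W_{01}+\sum_mb'_my_mW_{m+2}+c'W_0W_1=0,\tag{12}$$
where $\alpha=\kappa_{00}-1$ and $\alpha'=r\kappa_{00}$. We show that $\alpha=\alpha'=0$, which contradicts $r\neq0$.

Write $t=y_0$. We use the standard values [Wi]
$$\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_0=\frac{(n-3)!}{\prod k_i!}\quad\Big(\sum k_i=n-3\Big),\qquad\langle\tau_{3g-2}\rangle_g=\frac1{24^gg!}.$$
To first order in $y_1,y_2,\dots$, the first formula gives
$$W_a\big|_{\hbar=0}=\frac{t^{a+2}}{(a+2)!}+\sum_{m\ge1}\frac{y_m\,t^{a+m+1}}{a!\,m!\,(a+m+1)}+\cdots.$$
The second formula, with the string and dilaton equations, gives
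$$\langle\tau_0^n\tau_{3g-2+n}\rangle_g=\frac1{24^gg!},\qquad\langle\tau_0\tau_1\tau_{3g-1}\rangle_g=\frac{2g}{24^gg!}.$$
Also, at $y=0$ we have $W_0=W_{00}=0$ and $W_1=\hbar/24$.

Four coefficients of (11) are as follows.

| Monomial | Equation |
|---|---|
| $\hbar t$ | $\alpha+b_0/24=0$ |
| $t^4$ | $b_0/6+c/4=0$ |
| $t^6y_3$ | $b_3/720+b_0/30+c/24=0$ |
| $\hbar^2y_3$ | $\alpha/24+b_3/1152=0$ |

The first three give $b_0=-24\alpha$, $c=16\alpha$ and $b_3=96\alpha$. The fourth gives $b_3=-48\alpha$. So $\alpha=0$.

Six coefficients of (12) are as follows.

| Monomial | Equation |
|---|---|
| $t^5$ | $b'_0/24+c'/12=0$ |
| $t^6y_2$ | $b'_2/720+b'_0/20+c'(1/36+1/16)=0$ |
| $t^9y_5$ | $b'_5/9!+b'_0/1920+c'(1/4320+1/1680)=0$ |
| $\hbar^2y_2$ | $\beta/12+b'_2/1152+c'/576=0$ |
| $\hbar^3y_5$ | $\beta/288+b'_5/82944+c'/27648=0$ |
| $\hbar t^2$ | $\alpha'+\beta/2+b'_0/24+c'/48=0$ |

The first three give $b'_0=-2c'$, $b'_2=7c'$ and $b'_5=78c'$. The next two become $96\beta+9c'=0$ and $288\beta+81c'=0$, so $\beta=c'=0$. The last then gives $\alpha'=0$. ∎

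The spectral-curve recursion of [BGU, Proposition 6.4] is presented there as equivalent to an F-Airy structure. This example therefore also contradicts the claim that it computes every semisimple $\hat L\hat R\hat T\Omega^0$.

### Part (c)

By [Lo, Proposition 2.2], for fixed $n$ and a fixed degree, the monomials in $\psi_0,\dots,\psi_n$ are linearly independent in $H^*(\mathcal M_{g,1+n})$ once $g$ is large. Choose $N\ge2$ so that this holds for monomials of degree $2n$ whenever $n\le3$ and $g\ge N$.

For such $(g,n)$, Poincaré duality gives a compactly supported even class on $\mathcal M_{g,1+n}$ that pairs to $n!$ with $\psi_1^2\cdots\psi_n^2$ and to zero with every other $\psi$-monomial. Average it over $S_n$ and extend it by zero. The result vanishes on the boundary.

Let $s$ be the $e$-coordinate of $x_2$. In our construction, this class contributes exactly $\hbar^gs^n$ to a component of the potential. Point classes contribute $\hbar^g$ for any $g\ge1$. So there is an F-CohFT whose potential has exactly the following nonzero scalar components:
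$$h_j=\hbar^j\ \ (1\le j\le2N),\qquad a=\hbar^Ns,\qquad b=\hbar^{2N}s^2,\qquad c=\hbar^{4N}(1+s+s^2+s^3).$$
It is computed by F-TR, because
$$h_1=\hbar,\qquad h_{j+1}=h_1h_j,\qquad a=sh_N,\qquad b=a^2,\qquad c=sc+h_{2N}^2-b^2.$$

Translation by $T=u^2e$ replaces $s$ by $\sigma=s+1$ in each component. Suppose a datum computes the result. Take the coefficient of $\hbar^{4N}$ in the $c$-component of (3), with all coordinates other than $s$ set to zero.

- The $A$- and $D$-terms do not contribute.
- The Jacobian involves only powers of $\hbar^N$, and $N\ge2$. So the $K$-term does not contribute.
- The $B$-term contributes a multiple of $(\sigma-1)(1+\sigma+\sigma^2+\sigma^3)=\sigma^4-1$.
- The $C$-term contributes only through $h_{2N}^2$, $h_{2N}b$ and $b^2$. This gives a combination of $1$, $\sigma^2$ and $\sigma^4$.

The right side is thus even in $\sigma$. The left side is $1+\sigma+\sigma^2+\sigma^3$, which is not. ∎
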